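# A short proof of Miebach's theorem on pseudoconvex domains in Hopf surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Miebach proved that a pseudoconvex non-Stein domain in a diagonal primary Hopf surface is a union of leaf closures of the canonical foliation. We give a short direct proof. On a sublevel set of the exhaustion, we take the inverse square of the distance to the boundary along the leaves. One averaging over small ellipsoids makes this function strictly plurisubharmonic. The argument needs no case distinction on the surface and works in every dimension.

## 1. Introduction

Let $n\ge2$ and $a=\operatorname{diag}(a_1,\dots,a_n)$ with $0<|a_j|<1$. Let
$$H=(\mathbb C^n\setminus\{0\})/\langle a\rangle$$
be the corresponding compact Hopf manifold. Put
$$\lambda_j=-\log|a_j|>0,\qquad g_t=\operatorname{diag}(e^{\lambda_1t},\dots,e^{\lambda_nt})\quad(t\in\mathbb C).$$
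The flow $g_t$ is generated by the nowhere vanishing vector field $\xi(z)=(\lambda_1z_1,\dots,\lambda_nz_n)$, and it descends to $H$. Its orbits $F_p=\{g_tp:t\in\mathbb C\}$ are called *leaves*.

As in [Mi], a domain is *pseudoconvex* if it has a continuous plurisubharmonic (psh) exhaustion function.

**Theorem.** *Let $D\subset H$ be a pseudoconvex domain. If $D$ is not Stein, then $\overline{F_p}\subset D$ for every $p\in D$.*

For $n=2$ this is the Main Theorem of [Mi], where "primary Hopf surface" means exactly such an $H$. Our leaves are those of [Mi]:

- In the non-elliptic case, the foliation there is generated by the maximal complex subspace of the real span of $(2\pi i,0)$, $(0,2\pi i)$, $(\log a_1,\log a_2)$. This subspace is $\mathbb C(\lambda_1,\lambda_2)$.
- In the elliptic case $a_1^{k_1}=a_2^{k_2}$, we have $k_1\lambda_1=k_2\lambda_2$. So the orbits are the connected components of the fibres of $[z_1^{k_1}:z_2^{k_2}]\colon H\to\mathbb P^1$.

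### Previous results

Levenberg and Yamaguchi [LY] treated domains with real-analytic boundary in Hopf surfaces, using Robin functions. For scalar $a$, where $H$ is homogeneous, see [KLY] and [GMO].

Miebach [Mi] proved the Theorem for $n=2$. He splits $H$ into the open torus orbit and two elliptic curves, and then uses:

1. the structure theorem of Gilligan, Miebach and Oeljeklaus [GMO] for pseudoconvex domains over homogeneous manifolds;
2. an extension of Hirschowitz's theory of inner integral curves [Hi];
3. a case analysis of the orbit closures of one-parameter subgroups of $(\mathbb C^*)^2$;
4. Siu's Stein neighbourhood theorem, to pass across the two curves, followed by a Runge exhaustion argument.

Mongodi [Mo] gave a different proof under the stronger hypothesis of a *smooth* psh exhaustion. It rests on the Slodkowski–Tomassini theory of minimal kernels and on the Mongodi–Slodkowski–Tomassini classification of weakly complete surfaces. The recent paper [IMS] settles non-diagonal Hopf surfaces by the method of [Mi]. Those surfaces are not considered here.

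### What is new

The contribution is the proof in Section 2. It uses none of the tools 1–4 and no classification, and it treats all points of $H$ alike. Its main step is Lemma 3, which turns strict subharmonicity along the leaves into strict plurisubharmonicity.

There are two by-products, which to my knowledge are new for general $a$. First, the Theorem holds for all $n\geq 2$. Second, it holds for all *locally* pseudoconvex domains. This second point is a supplement (Section 3) and is not used in the proof of the Theorem.

### Results used

Besides elementary properties of subharmonic and psh functions, Section 2 uses only two classical theorems.

**(A) Hartogs** (see [De1, Ch. I, §7]). If $\Omega\subset\mathbb C^n\times\mathbb C$ is a pseudoconvex open set, then
$$(z,t)\mapsto-\log\inf\{|b|:(z,t+b)\notin\Omega\}$$
is psh on $\Omega$.

**(B) Grauert–Narasimhan** (see [AN, Theorem 1]). A complex manifold with a continuous strictly psh exhaustion function is Stein. Here *strictly psh* means locally the sum of a continuous psh function and a smooth function with positive definite Levi form.

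### Sources of ideas

The connectedness argument of Lemma 1 is standard and also appears in [Mo]. Measuring boundary distance along holomorphic flows goes back to Hirschowitz, and the final patching is as in [Hi] and [Mi]. Treating the radius of a convolution as a complex variable is a device of Kiselman and Demailly; see [Ki] and [De2]. The function $h$ below is, up to a factor, the logarithm of the potential used by Gauduchon and Ornea [GO].

## 2. Proof of the Theorem

Let $\rho$ be a continuous psh exhaustion of $D$. For $U\subset H$, let $\widetilde U$ be its preimage in $\mathbb C^n\setminus\{0\}$. We identify functions on $U$ with $a$-invariant functions on $\widetilde U$. The Levi form of a smooth function $f$ is written
$$Lf(X)=\sum_{j,k} f_{z_j\bar z_k}X_j\overline{X_k}.$$
The letter $\kappa$ always denotes a diagonal unitary matrix. Note that $a=g_{-1}\kappa$ for some $\kappa$.

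### One leaf closure gives all of them

**Lemma 1.** *The set $S=\{p\in D:\overline{F_p}\subset D\}$ is empty or equal to $D$.*

*Proof.* Modulo powers of $a$, every $g_t$ has the form $g_x\kappa$ with $0\le x\le1$. So the closure $K$ of $\{g_t\}$ in the group $(\mathbb C^*)^n/\langle a\rangle$ is compact, and $\overline{F_p}=Kp$. Hence $S$ is open.

For $p\in S$, the function $t\mapsto\rho(g_tp)$ is bounded and subharmonic on $\mathbb C$, hence constant. Suppose $p_k\in S$ and $p_k\to p\in D$. Then all points $g_tp_k$ lie in the compact set $\{\rho\le\sup_k\rho(p_k)\}\subset D$. So do their limits $g_tp$, and therefore $p\in S$. Thus $S$ is also closed in the connected set $D$. ∎

### Distance along the leaves

**Lemma 2.** *Suppose $S=\emptyset$, and let $U=\{\rho<c\}$ with $c\in\mathbb R$. There is a psh function $u>0$ on $U$ such that*
$$\frac1{2\pi}\int_0^{2\pi}u(g_{re^{i\theta}}z)\,d\theta\ \ge\ u(z)+r^2u(z)^2\tag{1}$$
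*whenever $g_tz\in\widetilde U$ for all $|t|\le r$.*

*Proof.* Since $U\Subset D$ and $S=\emptyset$, no leaf is contained in $U$. Hence
$$\delta(z)=\min\{|t|:g_tz\notin\widetilde U\}$$
is finite, positive and $a$-invariant on $\widetilde U$.

Take any ball $\{|z-z_0|<R\}\Subset\widetilde U$. The open set $\{(z,t):|z-z_0|<R,\ g_tz\in\widetilde U\}$ has the psh exhaustion
$$|t|^2+\frac1{R^2-|z-z_0|^2}+\frac1{c-\rho(g_tz)}.$$
Applying (A) and setting $t=0$ shows that $-\log\delta$ is psh. Hence $u=\delta^{-2}$ is psh.

Given $z$, choose $b\in\mathbb C$ with $|b|=\delta(z)$ and $g_bz\notin\widetilde U$. For $|t|=r<|b|$ we have $\delta(g_tz)\le|b-t|$. So the left side of (1) is at least
$$\frac1{2\pi}\int_0^{2\pi}\frac{d\theta}{|b-re^{i\theta}|^2}=\frac1{|b|^2-r^2}\ge\frac1{|b|^2}+\frac{r^2}{|b|^4}.\qquad ∎$$

### Averaging over ellipsoids

Let $\mathbb B$ be the open unit ball of $\mathbb C^n$. For $z\ne0$, define $h(z)\in\mathbb R$ by
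$$|g_{-h(z)}z|=1.$$
The function $h$ is smooth by the implicit function theorem, and
$$h(g_t\kappa z)=h(z)+\operatorname{Re}t.$$

Differentiating in $t$ gives $\partial h(\xi)=\frac12$, so $\mathbb C^n=\mathbb C\xi\oplus\ker\partial h$. Applying $\bar\partial$ to the identity $\partial h(\xi)=\frac12$ shows that $\xi$ lies in the kernel of the Hermitian form $Lh$. On $\ker\partial h$ this form is positive definite, because the level set $\{h=x\}$ bounds the ellipsoid $g_x\mathbb B$, inside which $h<x$. Therefore
$$Lh\ge0,\qquad\text{and}\qquad Lh(X)>0\ \text{ for }X\notin\mathbb C\xi.\tag{2}$$

**Lemma 3.** *Let $u>0$ be a psh function satisfying (1) on an open set $U\subset H$. Then every compact set $Q\subset U$ has a neighbourhood carrying a smooth strictly psh function $v>0$.*

*Proof.* Fix $\varepsilon>0$. Let $\chi$ be a smooth radial function on $\mathbb C^n$ with integral $1$, positive on $\varepsilon\mathbb B$ and zero elsewhere. Put
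$$z_w=z+g_{h(z)}w,\qquad v(z)=\int u(z_w)\,\chi(w)\,dw,$$
where $dw$ is Lebesgue measure. The function $v$ is defined on the open set
$$V=\{z\ne0:\ z_w\in\widetilde U\text{ for all }|w|\le\varepsilon\}.$$

*Invariance.* Let $\gamma$ be $a$ or some $g_t$, and write $\gamma=g_x\kappa$ with $x$ real. Then $\gamma(z_w)=(\gamma z)_{\kappa w}$. Since $\chi$ is radial,
$$v(\gamma z)=\int u(\gamma(z_w))\,\chi(w)\,dw\qquad(\gamma z\in V).\tag{3}$$
Taking $\gamma=a$, we see that $V$ and $v$ descend to $H$. For small $\varepsilon$, the set $V$ contains the compact set $\widetilde Q\cap\{0\le h\le1\}$, and hence all of $\widetilde Q$.

*Smoothness.* We have $v(z)=\Psi(z,h(z))$, where
$$\Psi(z,s)=\int u(z+g_sw)\,\chi(w)\,dw$$
on the open set $\{(z,s)\in\mathbb C^n\times\mathbb C:z+\varepsilon g_s\overline{\mathbb B}\subset\widetilde U\}$. The function $u$ is locally bounded, and the substitution $y=z+g_sw$ shows that $\Psi$ is smooth. So $v$ is smooth.

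*Positivity along the leaves.* Fix $z\in V$. The points $z_w$ with $|w|\le\varepsilon$ form a compact subset of $\widetilde U$, so for small $r$ the inequality (1) holds at all of them. Integrating it against $\chi$ and using (3) gives
$$\frac1{2\pi}\int_0^{2\pi}v(g_{re^{i\theta}}z)\,d\theta\ \ge\ v(z)+r^2\int u(z_w)^2\chi(w)\,dw.$$
The left side equals $v(z)+r^2Lv(\xi)+o(r^2)$. Hence $Lv(\xi)>0$.

*Positivity in all other directions.* The function $\Psi$ is psh in $(z,s)$, being an average of psh functions. It depends on $s$ only through $x=\operatorname{Re}s$, because $\chi$ is radial. So it is convex in $x$. We claim that $\Psi_x>0$.

The psh function $w\mapsto u(z+g_xw)$ is not harmonic on $\varepsilon\mathbb B$. Indeed, a harmonic psh function is pluriharmonic, whereas by (1) the function $u$ is not pluriharmonic near $z$. The sub-mean value inequality is therefore strict: $\Psi(z,x)>u(z)$. On the other hand, upper semicontinuity gives $\limsup_{x'\to-\infty}\Psi(z,x')\le u(z)$. Thus $\Psi(z,x')<\Psi(z,x)$ for some $x'<x$, and convexity proves the claim.

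Now the chain rule and (2) give, for $X\notin\mathbb C\xi$,
$$Lv(X)=L\Psi\bigl(X,\,2\partial h(X)\bigr)+\Psi_x\,Lh(X)\ \ge\ \Psi_x\,Lh(X)>0.$$
Here $(X,2\partial h(X))$ is a vector in $\mathbb C^n\times\mathbb C$, and the derivatives of $\Psi$ are taken at $(z,h(z))$. So $Lv(X)>0$ for every $X\ne0$. ∎

### Conclusion

By Lemma 1, it suffices to show that $D$ is Stein when $S=\emptyset$.

For each integer $k\ge1$, Lemmas 2 and 3 with $c=k+2$ give a smooth strictly psh function $v_k$ near $\{\rho\le k+1\}$. Scale it so that $0<v_k<1$ on this compact set. Define
$$\psi_k=\begin{cases}\max(v_k,\rho-k)&\text{on }\{\rho\le k+1\},\\ \rho-k&\text{on }\{\rho>k+1\}.\end{cases}$$
Near $\{\rho=k+1\}$ this equals $\rho-k$, so $\psi_k$ is continuous and psh on $D$. Moreover $\psi_k=v_k$ on $\{\rho<k\}$, and $0<\psi_k\le\max(1,\rho)$. Hence the series
$$\rho+\sum_{k\ge1}2^{-k}\psi_k$$
converges locally uniformly to a continuous strictly psh exhaustion of $D$. By (B), $D$ is Stein. This proves the Theorem. ∎

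The two alternatives exclude each other: by Liouville's theorem, a Stein domain contains no leaf closure.

## 3. Supplement: locally pseudoconvex domains

A domain $D\subset H$ is *locally pseudoconvex* if every boundary point has a neighbourhood whose intersection with $D$ is Stein.

For $n=2$, [Mi, Proposition 4.1] gives a continuous psh exhaustion of such a domain, provided that neither of the two coordinate elliptic curves is a component of $\partial D$. The same ellipsoids as above remove this restriction.

**Proposition.** *Every locally pseudoconvex domain $D\subset H$ is pseudoconvex. Hence the Theorem holds for all locally pseudoconvex domains.*

We use three standard facts about open subsets of $\mathbb C^N$ [De1, Ch. I, §7]:

- pseudoconvexity is a local property of the boundary;
- it is preserved by preimages under entire maps;
- an intersection of pseudoconvex open sets is pseudoconvex if it is open.

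*Proof.* The set $A=\mathbb C^n\setminus\widetilde D$ is closed and $a$-invariant, and it contains $0$. For $z\in\widetilde D$ put
$$\sigma(z)=\min_{b\in A}h(b-z),\qquad\rho(z)=h(z)-\sigma(z).$$
Thus $z+g_s\overline{\mathbb B}\subset\widetilde D$ if and only if $\operatorname{Re}s<\sigma(z)$.

The function $e^h$, extended by $0$ at the origin, is continuous and proper on $\mathbb C^n$. So the minimum exists and $\rho$ is continuous. Both $h$ and $\sigma$ decrease by $1$ under $a$, so $\rho$ descends to $D$. Taking $b=0$ shows that $\rho\ge0$. If $z$ tends to a point of $A\setminus\{0\}$, then $\rho(z)\to+\infty$. Since $H$ is compact, $\rho$ is an exhaustion of $D$.

At a zero of $\rho$ the sub-mean value inequality is trivial. Since $h$ is psh, it remains to show that $-\sigma$ is psh near any point $z_0$ with $\rho(z_0)>0$.

Choose $c$ with $\sigma(z_0)<c<h(z_0)$. The closure of the ellipsoid $E=z_0+g_c\mathbb B$ misses the origin. Hence $E\cap\widetilde D$ is locally pseudoconvex in $\mathbb C^n$, and so pseudoconvex. The set
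$$\Omega=\bigcap_{|w|\le1}\bigl\{(z,s)\in\mathbb C^n\times\mathbb C:\ z+g_sw\in E\cap\widetilde D\bigr\}$$
is open by compactness of $\overline{\mathbb B}$, so it is pseudoconvex too.

For $z$ in a small ball about $z_0$, continuity gives $z+g_{\sigma(z)}\overline{\mathbb B}\subset E$. The fibre of $\Omega$ over such a point $z$ is then the half-plane $\{\operatorname{Re}s<\sigma(z)\}$. By (A) at $s=-m$, the function $-\log(m+\sigma)$ is psh on this ball for all large $m$. Therefore so is the locally uniform limit
$$-\sigma=\lim_{m\to\infty}-m\log(1+\sigma/m).\qquad ∎$$
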